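# A short proof of the Ghosh–Puthenpurakal bound on the regularity of Ext

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a graded complete intersection, Ghosh and Puthenpurakal bounded the regularity of $\operatorname{Ext}^i(M,I^nN)$ and $\operatorname{Ext}^i(M,N/I^nN)$ by a linear function of $i$ and $n$ with sharp slopes. We give a short proof of their full theorem from Hilbert's basis and syzygy theorems and elementary homological algebra. No finiteness theorem for Ext, and no result about complete intersections, is assumed.

## 1. Introduction

Let $Q=K[X_1,\dots,X_d]$ be a standard graded polynomial ring over a field. Let $z_1,\dots,z_c$ be a homogeneous regular sequence in $Q$, and put
$$A=Q/(z_1,\dots,z_c),\qquad f_j=\deg z_j,\qquad f=\min_j f_j .$$
Let $M,N$ be finitely generated $\mathbb Z$-graded $A$-modules, and let $I\subseteq A$ be a homogeneous ideal.

An ideal $J\subseteq I$ is an *$N$-reduction* of $I$ if $I^{r+1}N=JI^rN$ for some $r$. Let $\rho=\rho_N(I)$ be the least nonnegative integer such that some $N$-reduction of $I$ is generated by forms of degree at most $\rho$. A *stable $I$-filtration* is a sequence $(I_n)_{n\ge0}$ of homogeneous ideals with $II_n\subseteq I_{n+1}$ for all $n$, and equality for large $n$. The basic example is $I_n=I^n$.

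**Theorem** (Ghosh–Puthenpurakal [GP, Theorem 5.4]). *For every stable $I$-filtration $(I_n)$ there is a constant $e$ such that, for all $i,n\ge 0$,*

(i) $\ \operatorname{reg}\operatorname{Ext}^i_A(M,I_nN)\le \rho n-fi/2+e$,

(ii) $\ \operatorname{reg}\operatorname{Ext}^i_A(M,N/I_nN)\le \rho n-fi/2+e$.

In [GP] the bounds are written with $f\lfloor i/2\rfloor$, separately for even and odd $i$. This changes only the constant.

### Previous work

The asymptotic linearity of $\operatorname{reg} I^n$ is due to Cutkosky, Herzog and Trung [CHT] and to Kodiyalam [K]. Sharper results than the Theorem are known when only one index varies. Chardin, Ghosh and Nemati [CGN] prove that $\operatorname{reg}\operatorname{Ext}^i_A(M,N)$ is eventually linear in $i$ on each parity class. Ghosh, Nanduri and Pramanik [GNP] describe the asymptotics in $n$ for fixed $i$, under a torsion hypothesis in the case of quotients. Neither result gives a bound uniform in both indices.

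The only proof of the Theorem that I know is the original one. It uses the construction, naturality and homotopy commutativity of the Eisenbud operators [E]. It then invokes Puthenpurakal's finite generation theorem [P], which is deduced from Gulliksen's theorem [G] by an induction with filter-regular elements. Finally, it splits Ext into even and odd parts and analyses their free resolutions over a trigraded polynomial ring.

### What is new

The contribution of this note is the proof, which has two simplifications.

1. **One grading replaces three.** We shift each Ext module by the bound to be proved and take the direct sum. The Theorem then says that two modules have finite regularity. All auxiliary variables have degree at most $0$, so the only estimate needed is that such variables cannot raise degrees (Lemma 1).

2. **The finiteness input is proved directly.** We compute Ext from the Eisenbud–Shamash resolution, where finite generation is visible before taking cohomology. We construct this resolution in full, and show that its exactness is an instance of the second isomorphism theorem (Lemma 3). No spectral sequence or DG algebra is needed.

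The following ideas are borrowed. The resolution and the construction in Lemma 2 are due to Shamash [S] and Eisenbud [E, §7]. The equation $D^2=zt$ appears in [EP]. Computing Ext from a finitely generated differential module over a polynomial ring of operators follows Avramov and Buchweitz [AB]; see also [AG]. Lemma 1 is a singly graded form of the Koszul homology argument of [CHT] and [BCV], and shifting the grading of a Rees algebra is a familiar device. I have not seen Lemma 3 used to prove exactness, though so elementary an observation may be known. None of these papers is needed to check the proof.

## 2. Finite regularity

We allow degrees in $\frac12\mathbb Z$ and write $W(s)_a=W_{a+s}$. For any graded $Q$-module $W$, finitely generated or not, put
$$\operatorname{reg}W=\sup\{a-p:\operatorname{Tor}^Q_p(K,W)_a\neq0\}.$$
For finitely generated $\mathbb Z$-graded modules this is the Castelnuovo–Mumford regularity. Since Tor commutes with direct sums,
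$$\operatorname{reg}\bigoplus_\lambda W_\lambda(-s_\lambda)=\sup_\lambda\,(\operatorname{reg}W_\lambda+s_\lambda).\tag{1}$$
We say that $W$ has *finite regularity* if $\operatorname{reg}W<+\infty$. By the long exact sequence of Tor, if two terms of a short exact sequence have finite regularity, then so does the third.

**Lemma 1.** *Let $S$ be a commutative graded $Q$-algebra generated by homogeneous elements $u_1,\dots,u_m$ of degree at most $0$. Then every finitely generated graded $S$-module $W$ has finite regularity.*

*Proof.* The module $\bigoplus_p\operatorname{Tor}^Q_p(K,W)$ is the Koszul homology of $X_1,\dots,X_d$ on $W$. It is therefore finitely generated over the Noetherian ring $S$ and killed by the $X_k$. So it is finitely generated over $K[u_1,\dots,u_m]$, and its degrees are bounded above. ∎

## 3. A free resolution of $M$ over $A$

Let $(F,\partial)$ be a finite graded free resolution of $M$ over $Q$. We regard $F=\bigoplus_pF_p$ as one free module of finite rank, bigraded by homological and internal degree. Let $t_1,\dots,t_c$ be central variables, where $t_j$ has bidegree $(-2,-f_j)$. We work in the ring $\operatorname{End}_Q(F)[t]$, using multi-index notation. The element
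$$w=z_1t_1+\dots+z_ct_c$$
is central, of bidegree $(-2,0)$.

**Lemma 2.** *There is $D\in\operatorname{End}_Q(F)[t]$ of bidegree $(-1,0)$ with $D\equiv\partial \pmod{(t)}$ and $D^2=w$.*

*Proof.* We use successive approximation, starting from $D=\partial$ and $r=1$. Suppose that $w-D^2\in(t)^r$, and let $\varepsilon=\sum_{|\alpha|=r}\varepsilon_\alpha t^\alpha$ be its part of degree $r$ in $t$. Since $D$ commutes with $w-D^2$, the map $\partial$ commutes with $\varepsilon$. Thus each $\varepsilon_\alpha$ is a chain map $F\to F$ raising homological degree by $2r-2$.

These maps induce zero on $H(F)=M$. For $r=1$ they are the $z_j$, which kill $M$, and for $r>1$ they raise homological degree. As $F$ is a free resolution, they are null-homotopic: define a homogeneous homotopy $h_\alpha$ on $F_0,F_1,\dots$ in turn by lifting $\varepsilon_\alpha-h_\alpha\partial$ through $\partial$. Then $h=\sum h_\alpha t^\alpha$ has bidegree $(-1,0)$, and
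$$w-(D+h)^2\equiv\varepsilon-\partial h-h\partial=0\pmod{(t)^{r+1}}.$$
Replace $D$ by $D+h$ and $r$ by $r+1$. Once $2r-2$ exceeds the length of $F$, every coefficient of $w-D^2$ vanishes for degree reasons. ∎

**Lemma 3.** *Let $D$ be any endomorphism of a module $V$. Give $\ker D^2$ and $\operatorname{coker}D^2$ the differentials induced by $D$. Then the natural map $\ker D^2\to\operatorname{coker}D^2$ induces an isomorphism on homology.*

*Proof.* We have $D(\ker D^2)=\ker D\cap DV$. Also, $Dx\in D^2V$ if and only if $x\in\ker D+DV$. So the map on homology is the canonical isomorphism
$$\frac{\ker D}{\ker D\cap DV}\;\xrightarrow{\ \sim\ }\;\frac{\ker D+DV}{DV}.\qquad ∎$$

Fix $D$ as in Lemma 2. For $0\le a\le b\le c$, put
$$V_{a,b}=\bigl(F/(z_1,\dots,z_a)F\bigr)[t_1^{-1},\dots,t_b^{-1}].$$
Let $t_j$ act by multiplication on the monomials that involve $t_j^{-1}$, and by zero on the others. This makes $V_{a,b}$ a bigraded $\operatorname{End}_Q(F)[t]$-module, on which $D^2=\sum_{a<j\le b}z_jt_j$. In particular, each $(V_{k,k},D)$ is a complex, and $(V_{0,0},D)=(F,\partial)$.

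**Proposition 4.** *The complex $G=(V_{c,c},D)$ is a resolution of $M$ by finitely generated graded free $A$-modules.*

*Proof.* The term $G_i=\bigoplus_{p+2|\beta|=i}(A\otimes_QF_p)\,t^{-\beta}$ is free of finite rank, and is zero for $i<0$.

On $V_{k-1,k}$ we have $D^2=z_kt_k$. Here $t_k$ is surjective, and $z_k$ is injective because the sequence is regular. Hence
$$\ker D^2=\ker t_k=V_{k-1,k-1},\qquad \operatorname{coker}D^2=\operatorname{coker}z_k=V_{k,k}.$$
Lemma 3 gives bigraded isomorphisms $M=H(V_{0,0})\cong H(V_{1,1})\cong\dots\cong H(V_{c,c})$. ∎

## 4. Proof of the Theorem

For a graded $A$-module $L$, put
$$E(L)=\bigoplus_{i\ge0}\operatorname{Ext}^i_A(M,L)(-fi/2).$$
From now on we use only this one grading, and we give $t_j$ the degree $f-f_j\le0$.

**Lemma 5.** *Let $R$ be a commutative Noetherian graded $A$-algebra. Then $E$ is a functor from graded $R$-modules to graded $R[t]$-modules, and it preserves finite generation.*

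*Proof.* By Proposition 4, $E(L)$ is the cohomology of
$$\bigoplus_i\operatorname{Hom}_A(G_i,L)(-fi/2).$$
As an $R$-module this is $\operatorname{Hom}_Q(F,L)[t]$, where $\varphi t^\alpha$ sends $xt^{-\alpha}$ to $\varphi(x)$ and kills $xt^{-\beta}$ for $\beta\ne\alpha$.

Multiplication by $t_j$ is precomposition with the action of $t_j$ on $G$. It raises $i$ by $2$ and lowers internal degree by $f_j$, so after the shifts it has degree $f-f_j$. The differential is precomposition with $D$, and it is $R[t]$-linear because $D$ commutes with the $t_j$. All of this is natural in $L$.

If $L$ is finitely generated over $R$, then $\operatorname{Hom}_Q(F,L)[t]\cong L[t]^{\operatorname{rank}F}$ is a Noetherian $R[t]$-module. Hence so is its subquotient $E(L)$. ∎

Let $T$ be a variable of degree $-\rho\le 0$, and put
$$L=\bigoplus_{n\ge0}I_nN\,T^n\ \subseteq\ N[T].$$
The functor $\operatorname{Ext}^i_A(M,-)$ commutes with direct sums, so (1) gives
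$$\operatorname{reg}E(L)=\sup_{i,n}\bigl(\operatorname{reg}\operatorname{Ext}^i_A(M,I_nN)-\rho n+fi/2\bigr),$$
$$\operatorname{reg}E(N[T]/L)=\sup_{i,n}\bigl(\operatorname{reg}\operatorname{Ext}^i_A(M,N/I_nN)-\rho n+fi/2\bigr).$$
Thus the Theorem says exactly that $E(L)$ and $E(N[T]/L)$ have finite regularity.

**Proof of (i).** Choose an $N$-reduction $J=(y_1,\dots,y_m)$ of $I$ generated by forms of degree at most $\rho$, say with $I^{r+1}N=JI^rN$. For large $n$,
$$I_{n+1}N=I_{n-r}I^{r+1}N=I_{n-r}JI^rN=JI_nN.$$
So $L$ is finitely generated over $R=A[y_1T,\dots,y_mT]$. By Lemma 5, $E(L)$ is finitely generated over $R[t]$. The generators $y_kT$ and $t_j$ of this $Q$-algebra have degree at most $0$, so $E(L)$ has finite regularity by Lemma 1.

**Proof of (ii).** The inclusion $L\subseteq N[T]$ induces an $R[t]$-linear map $\phi:E(L)\to E(N[T])$. Since $E(L)$ is Noetherian over $R[t]$, both $\ker\phi$ and $\operatorname{im}\phi$ have finite regularity by Lemma 1.

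Lemmas 5 and 1, applied with $A[T]$ in place of $R$, show that $E(N[T])$ has finite regularity. Hence so does $\operatorname{coker}\phi$. The long exact sequence of Ext gives an exact sequence of graded $Q$-modules
$$0\longrightarrow\operatorname{coker}\phi\longrightarrow E(N[T]/L)\longrightarrow(\ker\phi)(f/2)\longrightarrow0 .$$
The outer terms have finite regularity, so the middle term does too. ∎
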